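# Dark photon search by a fine energy scan in the τ–c energy region

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for a promptly decaying dark photon of a few GeV have reached a mixing strength $\epsilon\sim10^{-3}$ and improve only as the fourth root of the luminosity. We study direct production in a fine energy scan at a τ–c facility. The sensitivity is derived in closed form, including the beam energy spread, initial-state radiation, an unknown luminosity at every point, an unknown smooth continuum and point-to-point systematic errors. With the design energy spread of the Super Tau-Charm Facility and stated detector assumptions, $300~{\rm fb}^{-1}$ spread over 2–3 GeV reaches $\epsilon=(0.8$–$0.9)\times10^{-4}$ for the visible dark photon. This is about three times below the Belle II projection and covers the visible thermal relic benchmark away from its charmonium dips. The same data measure the interference with the photon, which is present for every decay mode. At 2.5 GeV it gives a reach of $(0.9$–$3.6)\times10^{-3}$ for widths up to 3% of the mass, compared with the present decay-independent bound of 0.02. All results are analytic projections.

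## 1. Introduction

Thermal freeze-out can explain the observed density of GeV-scale dark matter (DM) if a light mediator connects DM to the Standard Model (SM). The dark photon $\gamma'$ [1] is the simplest vector mediator. Its interactions are

$$\mathcal L_{\rm int}=\epsilon eA'_\mu J^\mu+e_{\rm D}A'_\mu J'^\mu, \tag{1}$$

where $J^\mu$ is the electromagnetic current, $J'^\mu$ is the current of the DM particle $\chi$, and $\alpha_{\rm D}=e_{\rm D}^2/4\pi$. We write $m$ and $\Gamma$ for the mass and total width of $\gamma'$.

Li and You [2] recently reviewed the searches in the τ–c region. They found that large parts of the thermal benchmarks remain open. They also stressed that a factor of 10 in $\epsilon$ costs a factor of $10^4$ in data unless the method changes. At masses of 2–3 GeV, the status is as follows.

- **Visible dark photon:** BaBar, BESIII, LHCb and CMS [3–5] give limits of order $10^{-3}$. Belle II is expected to improve on BaBar by about a factor of three [6]. The review [6] found no viable route to $\epsilon\lesssim10^{-4}$ above 1 GeV. We know of no later one for prompt decays of the minimal dark photon in this mass range.
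- **Invisible and semi-visible dark photon:** The BaBar missing mass limit is of order $10^{-3}$ [7], but semi-visible decays can evade it [8]. The bounds that hold for all decay modes are $\epsilon\lesssim0.03$ from electroweak data [9] and $\epsilon\lesssim0.02$ from HERA [10].

Energy scans have a long history. KEDR scanned 1.85–3.1 GeV for narrow resonances, in steps of 1.4–1.9 MeV and with $300~{\rm nb}^{-1}$ [11]. Its limit $\Gamma_{ee}\mathcal B_{\rm had}<120$ eV corresponds to $\epsilon\lesssim6\times10^{-3}$. Resonant scans with positrons on a fixed target were proposed for masses near 17 MeV [12]. Virtual dark photon effects in $e^+e^-$ cross sections were considered in Refs. [9, 13].

Here we construct explicit tests for a high-luminosity scan, derive a lower bound on their significance for any decay mode, and apply it to the Super Tau-Charm Facility (STCF) [14].

## 2. Production and line shape of the dark photon

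The photon and the dark photon couple to the same SM current. Every one-photon annihilation amplitude at $W=\sqrt s$ is therefore multiplied by

$$F(s)=1+\frac{\epsilon^2s}{s-m^2+im\Gamma}. \tag{2}$$

We assume a Breit–Wigner pole with $\Gamma\ll m$. We neglect $Z$ mixing and the percent-level effect of vacuum polarization on the residue.

Let $x=W-m$. To leading order in $x/m$, the relative change of each cross section is

$$|F|^2-1=\frac{2\epsilon^2s(s-m^2)+\epsilon^4s^2}{(s-m^2)^2+m^2\Gamma^2}\simeq\pi\epsilon^2m\,[\kappa P(x)+Q(x)], \tag{3}$$

where

$$P=\frac{\Gamma/2\pi}{x^2+\Gamma^2/4},\qquad Q=\frac{x/\pi}{x^2+\Gamma^2/4},\qquad \kappa=\frac{\epsilon^2m}{2\Gamma}. \tag{4}$$

The two terms give two signatures.

- **Peak:** A visible dark photon has $\Gamma=\alpha\epsilon^2mN/3$, with $N=2+R$ and $R$ the hadronic ratio. Hence $\kappa=3/(2\alpha N)$, and the area of the peak reproduces the known yield [15]. We use $R=2.2$, which gives $\kappa=48.9$.
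- **Interference:** The coefficient of $Q$ contains no branching fraction. This term survives when dark decays make $\kappa$ negligible.

We normalize to Bhabha scattering, which also responds slightly. With $z=\cos\theta$, and dropping the nonresonant $t$-channel exchange of $\gamma'$,

$$\frac{d\sigma_{\rm B}}{dz}=\frac{\pi\alpha^2}{s}\left[\frac{4+(1+z)^2}{(1-z)^2}+\frac{1+z^2}{2}|F|^2-\frac{(1+z)^2}{1-z}{\rm Re}F\right]. \tag{5}$$

Over $|z|<0.9$, the three angular factors integrate to 65.81, 1.143 and 6.378. Thus $\sigma_{\rm B}=45\sigma_0$, where $\sigma_0=4\pi\alpha^2/3s=86.85~{\rm nb\,GeV^2}/s$.

Since ${\rm Re}F-1\simeq\pi\epsilon^2mQ/2$, the relative change of $\sigma_{\rm B}$ is $\pi\epsilon^2m(0.019\kappa P-0.034Q)$. The ratio of annihilation events to Bhabha events then changes by

$$\eta_0(x)=\pi\epsilon^2m\,(0.98\,\kappa P+1.03\,Q). \tag{6}$$

Two effects smear this shape. The collision energy has a Gaussian spread $\Delta$. Initial-state radiation (ISR) lowers it by an amount $\omega$, with the resummed soft spectrum [16]

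$$K(\omega)=\beta\,\omega^{\beta-1}(m/2)^{-\beta},\qquad \beta=\frac{2\alpha}{\pi}\left(\ln\frac{m^2}{m_e^2}-1\right). \tag{7}$$

This spectrum is normalized on $0<\omega<m/2$. A veto on radiation would increase the signal fraction. The tests below are local in $x$, so $K$ can be extended to all $\omega>0$.

For $k>0$, the transforms $\int dx\,e^{-ikx}(\cdots)$ are

$$\hat P=e^{-k\Gamma/2},\qquad \hat Q=-ie^{-k\Gamma/2},\qquad \hat K=\Gamma_{\rm E}(1+\beta)\,(km/2)^{-\beta}e^{-i\varphi},$$

where $\Gamma_{\rm E}$ is Euler's gamma function and $\varphi=\pi\beta/2$. Multiplying the transforms and inverting gives the observed line shape,

$$\eta(x)=\epsilon^2m\,\Gamma_{\rm E}(1+\beta)\int_0^\infty\! dk\left(\frac{km}{2}\right)^{-\beta}e^{-k^2\Delta^2/2-k\Gamma/2}\,(A_4\cos kx+A_3\sin kx), \tag{8}$$

$$A_4=0.98\,\kappa\cos\varphi-1.03\sin\varphi,\qquad A_3=1.03\cos\varphi+0.98\,\kappa\sin\varphi. \tag{9}$$

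The subscripts label the tests of Section 3. Between 2 and 3 GeV, $0.072<\beta<0.076$. It follows that $A_4\simeq47.5$ for a visible dark photon, and that $A_3>1.02$ for every $\kappa\ge0$.

## 3. Sensitivity of the energy scan

Consider points $W_j$ separated by $\Delta$, each with integrated luminosity $\lambda\Delta$. Let $r_j$ be the ratio of annihilation candidates to Bhabha candidates, in which the luminosity cancels. If a fraction $f$ of the annihilation candidates follows Eq. (3), then to first order

$$y_j\equiv\frac1f\left(\frac{r_j}{r_j^{\rm SM}}-1\right)=\eta(W_j-m)+b(W_j)+n_j. \tag{10}$$

Here $b$ is the unknown smooth error of the SM prediction $r_j^{\rm SM}$, and the $n_j$ are independent fluctuations. Each point contains more than $10^5$ events, so we treat the $n_j$ as Gaussian.

Let $a\sigma_0$ and $a_{\rm B}\sigma_0$ be the accepted annihilation and Bhabha cross sections, and let $\delta$ be the uncorrelated systematic error. The variance of $n_j$ is

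$$V=\frac1{g\sigma_0\lambda\Delta}+\delta^2,\qquad g=\frac{f^2}{f/a+1/a_{\rm B}}. \tag{11}$$

We remove $b$ with derivatives of a Gaussian, a standard family of filters. Let $G$ be a normalized Gaussian of width $d$, with $7\Delta^2\le d^2\ll m^2$, and define

$$T_p=\Delta\sum_jG^{(p)}(W_j-m)\,y_j,\qquad p=3,4. \tag{12}$$

The filters are negligible beyond $|x|=5d$, and we take $V$ and $\Delta$ to be constant within that window. Put $u^2=d^2+\Delta^2$.

**Main formula.** The expected significance $Z_p$ of the signal in $T_p$ satisfies

$$Z_p^2\ \ge\ C_p\,\frac{\epsilon^4m^2A_p^2}{V\Delta\,u}\left(\frac du\right)^{2p+1}\left(\frac{\sqrt2u}{m}\right)^{2\beta}e^{-\sqrt{p+1}\,\Gamma/u}, \tag{13}$$

with $C_3>6.7$ and $C_4>6.6$ for masses of 2–3 GeV. The continuum shifts $T_p$ by at most $\max|b^{(p)}|$.

**Derivation.** By Poisson summation, replacing the sum in Eq. (12) with an integral causes an error suppressed by $e^{-2\pi^2d^2/u^2}<4\times10^{-8}$. Integration by parts then gives

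$$\left|\int G^{(p)}b\,dx\right|=\left|\int G\,b^{(p)}dx\right|\le\max|b^{(p)}|,$$

which proves the statement about the continuum.

The filters have the representations

$$G^{(4)}=\frac1\pi\int_0^\infty\! dk\,k^4e^{-k^2d^2/2}\cos kx,\qquad G^{(3)}=\frac1\pi\int_0^\infty\! dk\,k^3e^{-k^2d^2/2}\sin kx.$$

Parseval's identity gives the variance,

$${\rm Var}\,T_p=V\Delta\int[G^{(p)}]^2dx=\frac{V\Delta\,\Gamma_{\rm E}(p+\frac12)}{2\pi d^{2p+1}}. \tag{14}$$

Applied to Eq. (8), it gives the mean signal,

$$S_p=\epsilon^2mA_p\,\Gamma_{\rm E}(1+\beta)\left(\frac m2\right)^{-\beta}\int_0^\infty\! dk\,k^{p-\beta}e^{-k^2u^2/2}\,e^{-k\Gamma/2}. \tag{15}$$

With the weight $k^{p-\beta}e^{-k^2u^2/2}$, one has $\langle k^2\rangle=(p+1-\beta)/u^2$, and hence $\langle k\rangle\le\sqrt{p+1}/u$. Jensen's inequality, $\langle e^{-k\Gamma/2}\rangle\ge e^{-\langle k\rangle\Gamma/2}$, now yields

$$\frac{S_p}{A_p}\ge\epsilon^2m\,\Gamma_{\rm E}(1+\beta)\,\Gamma_{\rm E}\!\left(\tfrac{p+1-\beta}2\right)\frac{2^{(p-1)/2}}{u^{p+1}}\left(\frac{\sqrt2u}m\right)^{\beta}e^{-\sqrt{p+1}\,\Gamma/2u}. \tag{16}$$

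Forming $Z_p^2=S_p^2/{\rm Var}\,T_p$ gives Eq. (13), with

$$C_p=\frac{2^p\pi\,\Gamma_{\rm E}(1+\beta)^2\,\Gamma_{\rm E}(\frac{p+1-\beta}2)^2}{\Gamma_{\rm E}(p+\frac12)}.$$

Both constants decrease with $\beta$ in the range considered. At $\beta=0.076$ they are $C_3=6.78$ and $C_4=6.70$, which completes the derivation.

We define the reach $\epsilon_{90}$ by setting the right side of Eq. (13) equal to $1.645^2$. This corresponds to the median 90% confidence limit with a flat prior in $\epsilon^2$. The numerical inputs are as follows.

- **Machine:** The STCF design [14] gives relative beam energy spreads of $6.18\times10^{-4}$ at $W=2$ GeV and $6.93\times10^{-4}$ at 3 GeV. We use the larger value in between. Dividing by $\sqrt2$ gives $\Delta/W$. A scan of 2–3 GeV then has about 900 points, similar to the KEDR scan.
- **Detector:** We assume 80% efficiency for lepton pairs within $|z|<0.9$, 70% efficiency for hadronic events, and $f=0.95$. Then $a=0.69+1.54$, $a_{\rm B}=36$ and $g\simeq2$. For dimuons alone we take $g=0.65$.
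- **Systematic error:** We assume $\delta=10^{-4}$, and also show $\delta=10^{-3}$.

## 4. Reach for the visible dark photon

At $\epsilon\sim10^{-4}$ the width is below 1 eV and can be set to zero. Using $T_4$ with $d=3\Delta$, Eq. (13) becomes

$$\epsilon_{90}^2=\frac{1.44}{A_4}\,\frac\Delta m\,\sqrt V\left(\frac{\sqrt{20}\,\Delta}{m}\right)^{-\beta}. \tag{17}$$

For example, take $m=2.5$ GeV and $\lambda=300~{\rm fb^{-1}/GeV}$. Then $g\sigma_0\lambda\Delta=1.02\times10^7$, $\sqrt V=3.28\times10^{-4}$, and the last factor is $1/0.635$. The result is $\epsilon_{90}^2=7.7\times10^{-9}$. Other settings are listed in Table 1.

**Table 1.** Reach $\epsilon_{90}$ for the visible dark photon, in units of $10^{-4}$. The luminosity density $\lambda$ is in ${\rm fb^{-1}/GeV}$, and $\delta=10^{-4}$ except in the last column.

| $m$ (GeV) | $\Delta$ (MeV) | $\beta$ | $\lambda=10$ | $\lambda=300$ | $\lambda=1000$ | $\lambda=300,\ \delta=10^{-3}$ |
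|---|---|---|---|---|---|---|
| 2.0 | 0.874 | 0.0722 | 1.8 | 0.81 | 0.63 | 1.5 |
| 2.5 | 1.225 | 0.0743 | 2.0 | 0.88 | 0.68 | 1.6 |
| 3.0 | 1.470 | 0.0760 | 2.1 | 0.92 | 0.71 | 1.6 |

A total of $10~{\rm fb}^{-1}$ already gives a reach similar to the Belle II projection. With $300~{\rm fb}^{-1}$, less than the $514~{\rm fb}^{-1}$ used by BaBar, the reach falls below $10^{-4}$. The scan stays ahead of the Belle II projection even if $\delta$ is ten times larger than assumed.

The same facility could instead use radiative return at a fixed energy $\sqrt{s_0}$. An integrated luminosity $L$ then provides the density

$$\lambda_{\rm RR}=L\,\frac{2m}{s_0}\,\frac\alpha\pi\left(\ln\frac{s_0}{m_e^2}-1\right)\frac{1+m^4/s_0^2}{1-m^2/s_0}. \tag{18}$$

Consider an ideal dimuon search with full acceptance, an exactly known continuum and Gaussian mass resolution $\Delta_M$. Integrating the square of its smeared peak gives

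$$Z_{\rm RR}^2=\sigma_0\lambda_{\rm RR}\,\frac{(\pi\epsilon^2m\kappa)^2}{2\sqrt\pi\,\Delta_M}. \tag{19}$$

We take $\sqrt{s_0}=3.773$ GeV and $\Delta_M=5$ MeV, the best resolution quoted by BESIII [4]. If the same $L$ is spread over a 1 GeV scan, Eqs. (13) and (19) with statistical errors alone give

$$Z_4^2/Z_{\rm RR}^2\simeq120,\ 50,\ 19\qquad{\rm at}\quad m=2.0,\ 2.5,\ 3.0~{\rm GeV}. \tag{20}$$

The gain has three sources: no hard photon is needed, the beams set the resolution, and hadronic events count without reconstruction of their mass. It exceeds the factor of at most ten by which the STCF design luminosity falls from its optimum [14]. With a nominal $1~{\rm ab}^{-1}$ per year at the optimum, the $300~{\rm fb}^{-1}$ scan needs between 0.3 and 3 years of collisions.

Broad hadronic structure has little effect. An unmodelled Lorentzian of relative height $H$ and width $\Gamma_h$ has $\max|b^{(4)}|=384H/\Gamma_h^4$. For $H=0.1$ and $\Gamma_h=100$ MeV, this is $3.8\times10^{-7}~{\rm MeV}^{-4}$. In the example above, Eq. (14) gives a standard deviation of $1.4\times10^{-6}~{\rm MeV}^{-4}$, so the shift is below 0.3 standard deviations.

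Sharp hyperon-pair thresholds, such as that of $\Lambda\bar\Lambda$ [17], are not smooth on this scale. Within about 20 MeV of them, one must either remove those final states or use dimuons alone. The latter raises $\epsilon_{90}$ by a factor of 1.3. The scan must also extend by $5d$, or 13–22 MeV, on each side of a tested mass.

## 5. Reach for the invisible and semi-visible dark photon

When dark decays dominate, the peak disappears, but $A_3>1.02$ still holds. We therefore use $T_3$, with exclusive dimuon events only.

Choose a maximum width $\Gamma_0$ and set $d^2=7\Delta^2+\Gamma_0^2$. The bound (16) decreases with $\Gamma$, so this one test covers every $\Gamma\le\Gamma_0$ and all branching fractions.

A wide filter is more exposed to correlated errors. We therefore let $b$ be any quadratic polynomial plus a residual of arbitrary shape and magnitude at most $\delta_c$. The filter removes the polynomial. The residual shifts $T_3$ by at most

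$$\delta_c\int|G^{(3)}|\,dx=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}}\,\frac{\delta_c}{d^3}=\frac{1.51\,\delta_c}{d^3}. \tag{21}$$

We add this shift linearly to $1.645\sqrt{{\rm Var}\,T_3}$ and use Eq. (16). The reach is

$$\epsilon_{90}^2=\frac{e^{\Gamma_0/u}}{m}\left(\frac{\sqrt2u}{m}\right)^{-\beta}\left[0.62\sqrt{V\Delta\,u}\left(\frac ud\right)^{7/2}+0.78\,\delta_c\,u\left(\frac ud\right)^3\right]. \tag{22}$$

**Table 2.** Decay-independent reach $\epsilon_{90}$, in units of $10^{-3}$, for $m=2.5$ GeV and $\lambda=300~{\rm fb^{-1}/GeV}$. Here $g=0.65$ and $\delta=10^{-4}$, so that $V=3.1\times10^{-7}$.

| $\Gamma_0/m$ | $u$ (MeV) | $\delta_c=0$ | $\delta_c=10^{-4}$ |
|---|---|---|---|
| $\to0$ | 3.46 | 0.76 | 0.89 |
| 0.001 | 4.27 | 1.0 | 1.2 |
| 0.01 | 25.2 | 1.7 | 2.4 |
| 0.03 | 75.1 | 2.1 | 3.6 |

For decays to a light fermion pair, $\Gamma/m\simeq\alpha_{\rm D}/3$, so the last row corresponds to $\alpha_{\rm D}\simeq0.1$.

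The residual $\delta_c$ includes the error on hadronic vacuum polarization. A structure $\delta R$ changes the dimuon rate by an amount of order $(2\alpha/3)\delta R$. Reaching $\delta_c=10^{-4}$ thus requires the shape of $R$ to about 1%, which can be measured in the same scan.

The last column lies a factor of 5–20 below the HERA bound [10]. A future $Z$ factory is expected to improve the electroweak bound about tenfold [9, 10], which is comparable to our broadest case. For strictly invisible decays, the missing mass method is as strong or stronger. The gain is for semi-visible and other complicated decays, which can fail both the visible and the invisible selections.

## 6. Coverage of the thermal relic DM benchmark

We follow the prescription of Ref. [2], whose benchmarks are based on Ref. [18]. Direct annihilation into SM particles is required to give $\langle\sigma v\rangle=3\times10^{-26}~{\rm cm^3\,s^{-1}}=2.57\times10^{-9}~{\rm GeV}^{-2}$. For a Dirac fermion, or a pseudo-Dirac fermion with small splitting,

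$$\sigma v=\frac{8\pi}{3}\,\alpha\alpha_{\rm D}\epsilon^2\,N(\sqrt s)\,\frac{s+2m_\chi^2}{(s-m^2)^2}, \tag{23}$$

where $N$ now includes τ pairs above their threshold.

The visible benchmark has $m_\chi/m=2/3$ and $\alpha_{\rm D}=0.5$. Since $4m_\chi^2>m^2$, the last factor in Eq. (23) is largest at threshold. With $\bar N$ the thermal average of $N$, this gives $\langle\sigma v\rangle\le0.135\,\bar N\epsilon^2/m^2$. The benchmark therefore satisfies

$$\epsilon_{\rm th}^2\ge\frac{1.9\times10^{-8}}{\bar N}\left(\frac m{\rm GeV}\right)^2. \tag{24}$$

Comparison with Eq. (17) shows that the $300~{\rm fb}^{-1}$ scan reaches the benchmark between 2 and 3 GeV whenever $\bar N<11$. The continuum has $\bar N\lesssim7$, for which the lower bound on $\epsilon_{\rm th}$ runs from $1.0\times10^{-4}$ to $1.6\times10^{-4}$. Scalar and Majorana DM annihilate in a $p$ wave and need a larger $\epsilon$, so they are covered as well.

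This conclusion has three limits.

- Just below $m=2.32$ and $2.76$ GeV, annihilation through $J/\psi$ or $\psi(2S)$ enhances $\bar N$. We do not claim coverage of these dips.
- The prescription omits $\chi\bar\chi\to\gamma'\gamma'$ [19], which can reduce the required $\epsilon$.
- The invisible benchmark, with $m_\chi/m=1/3$ and $\alpha_{\rm D}=0.5$, has $\Gamma/m=0.15$. This method does not reach it.

## 7. Summary

We have derived the sensitivity of a fine energy scan to a dark photon with any decay mode, Eq. (13). The reach still scales as the fourth root of the luminosity, but with a much smaller coefficient.

For the visible dark photon at 2–3 GeV, $300~{\rm fb}^{-1}$ at STCF improves on present limits by roughly an order of magnitude. It reaches below $\epsilon=10^{-4}$, apart from narrow windows at hyperon thresholds, and tests the visible thermal benchmark away from its charmonium dips. At 2.5 GeV, the same data improve the decay-independent bound by a factor of 5–20 for $\Gamma/m\le0.03$.

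The efficiencies and the systematic errors $\delta$ and $\delta_c$ are assumptions, and no detector simulation has been performed. Equations (17) and (22) give the reach for any other values of these inputs.
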